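\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Obs}{\mathcal E}

\title{String stability for vehicle platoons with constant spacing and no communication from asynchronously sampled gap measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with platoons of identical vehicles which must keep a constant spacing, each vehicle having no other information than noisy, asynchronous samples of the gap to its predecessor. With identical linear time-invariant controllers, the speed variations of the leader are known to be amplified exponentially along such a platoon. It is shown here that the amplification can be removed. A single hybrid controller, independent of the position in the platoon and of its length $N$, gives gains from the leader's speed variations to all the gap errors, velocities and inputs which are bounded uniformly in $N$, in every $L_p$ norm. It relies on an observer which reconstructs the state of the predecessor's controller from the sampled gap. The gain from acceleration disturbances grows linearly in $N$, which is the optimal order. The controller can be made linear when the vehicles share a clock, whereas identical linear periodic controllers with arbitrary clock offsets always amplify exponentially.
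\end{abstract}

\section{Introduction}
Vehicle platooning is one of the oldest problems in the control of multi-agent systems \cite{Chu,Peppard}. Its central requirement is string stability: the errors caused by a maneuver of the leader must remain bounded independently of the number $N$ of vehicles \cite{Swaroop,Ploeg,Studli}. In the most basic architecture, all the vehicles run the same controller, measure only the gap to their predecessor, and regulate it to a constant value.

For linear time-invariant (LTI) controllers, this architecture is never string stable. Seiler, Pant and Hedrick \cite{Seiler} deduced from a Bode-type integral that some frequency is amplified by every vehicle, so that the errors grow exponentially with $N$; see \cite{Middleton,FarnamUni} for extensions. The known remedies change the architecture. They use a spacing that depends on the velocity \cite{Ioannou,Besselink}, information sent by the leader \cite{Seiler}, a coupling with the following vehicle \cite{Yamamoto}, gains that depend on the index of the vehicle \cite{Khatir}, or information on the second predecessor, as in the serial consensus of Hansson and Tegling \cite{Hansson1,Hansson2}. An observer of the predecessor's acceleration replaces communication in \cite{Liu}, but a positive time headway is still needed. The most recent designs likewise rely on a time headway \cite{Theodosis,Trakas}, on several predecessors \cite{Mudhangulla} or on non-identical cooperative controllers \cite{Qiu}.

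Much less is known when the architecture is kept and the LTI restriction is dropped. A benefit of nonlinear laws has been observed numerically in \cite{Hao}. Prescribed performance control \cite{Verginis} confines the gaps, but it uses continuous measurements, the absolute velocity and barrier-type gains. The closest work is that of Farnam and Sarlette \cite{Farnam}, who ask how limiting the LTI setting really is. They prove that, for all identical sampled-data controllers, even nonlinear, time-varying and locally communicating ones, bounded disturbances spread along the platoon produce gap errors of order at least $N$. For the basic architecture, this leaves two questions, which are open as far as the author knows. Can any controller be string stable with respect to the speed of the leader? And where does the best growth under disturbances lie, between the linear lower bound and the exponential growth of LTI designs?

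Both questions are settled here by building on an idea of M\'enard, Ajwad, Moulay, Coirault and Defoort \cite{Menard}, which was developed for leader-following consensus. In that work, an agent runs an observer of each neighbor. The observer is fed with asynchronous output samples only, works without the neighbor's input because it is faster than the control loop, and drives an input which is not held between samples. In the present paper, such an observer is applied to the predecessor \emph{together with its controller}. The time scales are separated by letting each controller use its measurements only at widely spaced reset instants. Between two resets, the predecessor is an autonomous observable system. The follower can then tell a true change of cruising speed from a temporary maneuver that only corrects a gap.

Some other ingredients are also borrowed. The splitting of the state into a free motion and a decaying controller state is that of Scardovi and Sepulchre \cite{Scardovi}. The use of two waves with different speeds is a sampled counterpart of serial consensus with distinct gains \cite{Hansson1,Hansson2}. The treatment of resets at unknown instants is modelled on stencil selection and subcell resolution in ENO schemes \cite{Harten}. That time-varying decentralized controllers can pass information through the plant is classical \cite{Anderson}.

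The contributions are the following. Firstly, string stability is obtained for the basic architecture, in every $L_p$ norm, for the gaps as well as the velocities and the inputs. The vehicles may have any stable rational actuator, minimum phase or not. Secondly, the sampling may be aperiodic and asynchronous, and no common time origin is needed. Thirdly, the growth under disturbances is reduced from exponential to linear, so that the order of the lower bound of \cite{Farnam} is attained, without any communication. Fourthly, the role of nonlinearity is identified: a linear periodic controller suffices if the clocks are aligned, and none does if their offsets are arbitrary.

Section \ref{s:prelim} collects notations and three lemmas, and Section \ref{s:problem} describes the platoon. The protocol, its analysis and the lower bounds form Section \ref{s:main}. A maneuver is computed in closed form in Section \ref{s:example}, and Section \ref{s:conclusion} ends with the remaining questions.

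\section{Preliminaries}\label{s:prelim}
The Euclidean norm is written $|\cdot|$, the $r$-th component of a vector $z$ is $z^{(r)}$, and $\iota_r$ is the $r$-th canonical basis vector. For $p\in[1,\infty]$, $\|\cdot\|_p$ is the $L_p$ norm of a function on $[0,\infty)$ or the $\ell_p$ norm of a finite or infinite sequence. Sequences are indexed with square brackets. Signals with jumps are right-continuous, and $f(t-)$ is a left limit. The letter $c$ stands for positive constants which may change from line to line, and $O(\varepsilon)$ for a quantity of norm at most $c\varepsilon$.

\begin{lemma}\label{l:samples}
Let $(\bar C,\bar A)\in\R^{1\times n}\times\R^{n\times n}$ be observable, with $\bar A$ having real eigenvalues, and let $L,\tau_m>0$. There exists $c$ such that
\[
|\xi|\le c\max_{1\le l\le n}|\bar Ce^{\bar A\theta_l}\xi|
\]
for all $\xi\in\R^n$ and all $\theta_1,\dots,\theta_n\in[-L,L]$ with $\theta_{l+1}-\theta_l\ge\tau_m$.
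\end{lemma}
\begin{proof}
If $\xi\ne0$, the function $f(\theta)=\bar Ce^{\bar A\theta}\xi$ is not identically zero. It is annihilated by a product of $n$ operators $\frac{d}{d\theta}-\mu$ with $\mu$ real. Rolle's theorem applied to $e^{-\mu\theta}f$ and an induction on $n$ show that $f$ has at most $n-1$ real zeros. The maximum is therefore positive on the compact set of admissible $(\xi,\theta_1,\dots,\theta_n)$ with $|\xi|=1$, and it is continuous there.
\end{proof}

\begin{lemma}\label{l:lip}
Let $f:\R\to\R^2$ be Lipschitz, and constant on each of $(-\infty,-L]$ and $[L,\infty)$. Then the map equal to $af(b/a)$ for $a\ne0$ and to $0$ for $a=0$ is globally Lipschitz in $(a,b)\in\R^2$.
\end{lemma}
\begin{proof}
On each half-plane $\pm a>0$ the map is locally Lipschitz. Its partial derivatives are almost everywhere $f(\theta)-\theta f'(\theta)$ and $f'(\theta)$, with $\theta=b/a$, and they are bounded. The map is continuous at $a=0$ because $f$ is bounded.
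\end{proof}

\begin{lemma}\label{l:norms}
Let $p\in[1,\infty]$.
\begin{enumerate}[(i)]
\item Let $I_k=I_0+kh$ be translates of a bounded interval, with $h>0$, and let $\sigma_{l+1}-\sigma_l\ge\tau_m>0$. The sequences $k\mapsto\int_{I_k\cap[0,\infty)}|f|$ and $k\mapsto\sum_{\sigma_l\in I_k}|w[l]|$ have $\ell_p$ norms at most $c\|f\|_p$ and $c\|w\|_p$, where $c$ depends only on $h$, $\tau_m$ and the length of $I_0$.
\item If nonnegative numbers satisfy $f_j\le\|(f_{j-1},a_j)\|_p+b_j$ for $j=1,\dots,i$, then
\[
f_i\le\|(f_0,a_1,\dots,a_i)\|_p+\sum_{j=1}^ib_j.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply H\"older's inequality on each $I_k$ and sum over $k$. Each $I_k$ contains a bounded number of points $\sigma_l$, and each point lies in a bounded number of intervals. Part (ii) follows by induction from the monotonicity of the $\ell_p$ norm and the triangle inequality.
\end{proof}

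\section{Problem statement}\label{s:problem}
\subsection{Dynamical model of the vehicles}
The platoon is made of a leader, with index $0$, and of $N$ followers. The variable $x_i$ is the position of vehicle $i$ plus $i$ times the desired spacing, so that the gap error is $e_i=x_{i-1}-x_i$. The dynamics are
\begin{equation}\label{e:model}
\dot x_0=v_0,\qquad \dot x_i=v_i,\quad \dot v_i=\Lambda u_i+d_i,\quad i=1,\dots,N.
\end{equation}
Here $u_i$ is the input, and $\Lambda u_i$ is the response from rest of an actuator with transfer function $\Lambda(s)$. The speed $v_0$ of the leader and the disturbances $d_i$ are arbitrary locally integrable functions. A free response of the actuator can be included in $d_i$.

\begin{assumption}\label{a:model}
One has $\Lambda=\alpha/\beta$, where $\alpha,\beta$ are real polynomials, $\beta$ is Hurwitz, $\deg\alpha\le\deg\beta$ and $\alpha(0)=1$.
\end{assumption}
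The order of a vehicle is denoted $q=2+\deg\beta$. The double integrator corresponds to $\Lambda=1$, and the usual model with engine lag to $\Lambda(s)=1/(1+\tau s)$.

\subsection{Sensing constraints}
Follower $i$ measures $y_i[l]=e_i(\sigma^i_l)+w_i[l]$ at instants $\sigma^i_l$, $l\ge0$, where $w_i$ is a noise.

\begin{assumption}\label{a:sampling}
There exist $\tau_M\ge\tau_m>0$ such that $0\le\sigma_0^i\le\tau_M$ and $\tau_m\le\sigma^i_{l+1}-\sigma^i_l\le\tau_M$ for all $i$ and $l$.
\end{assumption}

Nothing else is measured or received. In particular, a follower knows neither its velocity, nor its index, nor $N$. All the followers run the same controller. They measure durations exactly but have no common time origin: controller $i$ is switched on at an arbitrary instant $\phi_i\in[0,h)$, called its phase, where $h$ is the period of the controller.

Given a cruising speed $v^*\in\R$, which the vehicles do not know, the initial error of follower $i$ is $\zeta_i=|e_i(0)|+|v_i(0)-v^*|$.

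\begin{definition}\label{d:ss}
The platoon is $L_p$ string stable if there exists $\chi$ such that, in the absence of disturbances and noise,
\[
\|e_i\|_p+\|v_i-v^*\|_p+\|u_i\|_p\le\chi\big(\|v_0-v^*\|_p+\|(\zeta_1,\dots,\zeta_i)\|_p\big)
\]
for all $N$, all $1\le i\le N$, and all $v^*$, leader speeds, initial conditions, sampling instants and phases.
\end{definition}

\begin{remark}
This is a definition in the manner of \cite{Swaroop,Ploeg}, with the leader's speed as the input. For $p=2$, it is a property that \cite{Seiler} excludes for identical LTI controllers. Theorem \ref{t:lower} below shows that it becomes unattainable for every sampled-data controller if $v_0-v^*$ is replaced by $\dot v_0$. For $p=\infty$, the same happens if $v_i(0)-v^*$ is replaced by $\dot e_i(0)$.
\end{remark}

\section{Main result}\label{s:main}
\subsection{Platooning protocol}
The protocol has two tuning parameters, a rate $\lambda>0$ and a period $h$. They are chosen such that
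\begin{equation}\label{e:tuning}
h>16(q+1)\tau_M,\qquad \alpha(-\lambda)\,\alpha(-2\lambda)\,(1-2\lambda\kappa)\ne0,\quad\text{where }\kappa=\frac q{2\lambda}-\alpha'(0).
\end{equation}
The second condition excludes only finitely many values of $\lambda$. The controller consists of a maneuver generator, an observer and a reset law.

\medskip\noindent\emph{Maneuver generator.}
Let $J\in\R^{q\times q}$ have ones on its first subdiagonal and zeros elsewhere, and set
\[
F=\mathrm{diag}(J-\lambda I_q,\,J-2\lambda I_q),\qquad G=\mathrm{diag}(\iota_1,\iota_1)\in\R^{2q\times2},
\]
\[
U_1(s)=\frac{\beta(s)\,s}{(1+s/\lambda)^q},\qquad U_2(s)=\frac{\beta(s)(1+\kappa s)}{(1+s/(2\lambda))^q},\qquad X_r(s)=\frac{\Lambda(s)U_r(s)}{s^2}.
\]
The input $U_1$ shifts the vehicle by one unit of length, and $U_2$ raises its speed by one unit. The rows $K,H\in\R^{1\times2q}$ are defined (see Lemma \ref{l:gen}) by
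\begin{equation}\label{e:KH}
K(sI-F)^{-1}G=\big(U_1,\ U_2\big),\qquad H(sI-F)^{-1}G=\big(X_1-s^{-1},\ X_2-s^{-2}\big).
\end{equation}
The reset instants of follower $i$ are $t^i_k=\phi_i+kh$, $k\ge0$, and its input is
\begin{equation}\label{e:control}
u_i=K\eta_i,\qquad \dot\eta_i=F\eta_i\quad(t\ne t^i_k),\qquad \eta_i(t_k^i)=\eta_i(t_k^i-)+G\Delta_i[k],
\end{equation}
with $\eta_i(0)=0$ and $\Delta_i[k]=0$ for $k\le3$. The other resets $\Delta_i[k]\in\R^2$ are given by \eqref{e:reset} below.

\medskip\noindent\emph{Observer.}
A vehicle and its generator are described by a model of dimension $n=2q+2$, with matrices
\[
A=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \bar A=\mathrm{diag}(A,F),\qquad \bar C=\begin{pmatrix}1&0&H\end{pmatrix},\qquad \bar G=\begin{pmatrix}I_2\\G\end{pmatrix}.
\]
For $\xi=(z,\eta)\in\R^2\times\R^{2q}$, let $\Pi\xi=z$, and let $a_r,b_r$ be the first two entries of the $r$-th block of $\eta$, $r=1,2$. Define
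\[
\Gamma(\theta)=\begin{cases}e^{A\theta},&\theta\ge0,\\ (1+\theta/h)I_2,&-h\le\theta\le0,\\ 0,&\theta\le-h,\end{cases}
\qquad
\Psi(\xi)=\sum_{r:\,a_r\ne0}a_re^{r\lambda\theta_r}\,\Gamma(\theta_r)\iota_r,
\]
where $\theta_r$ is the projection of $b_r/a_r$ onto $[-2h,2h]$.

Consider an instant $\bar t\ge h$ and data $Y(\sigma)$, given at the sampling instants $\sigma$ of a vehicle in $[\bar t-h/2,\bar t+3h/2]$. The \emph{fit} on a closed interval $I$ is the vector $\xi\in\R^n$ which minimizes
\[
\Big(\sum_{\sigma\in I}\big|Y(\sigma)-\bar Ce^{\bar A(\sigma-\bar t)}\xi\big|^2\Big)^{1/2},
\]
and the minimum is its \emph{residual}. For $j=0,\dots,3$, the interval $\mathcal I_j=[\bar t+(j-1)h/2,\ \bar t+jh/2]$ is cut into two closed halves and a fit is computed on each of them. The one with the smaller residual (the first in case of a tie) is called $\hat\xi_j$. The estimate is
\begin{equation}\label{e:observer}
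\Obs(Y,\bar t)=\Pi\hat\xi_0+\sum_{j=1}^3\Psi(\hat\xi_j-\hat\xi_{j-1})\in\R^2 .
\end{equation}
One also defines the linear estimate $\Obs_{\rm lin}(Y,\bar t)=\Pi\hat\xi$, where $\hat\xi$ is the fit on $[\bar t,\bar t+h/4]$.

\medskip\noindent\emph{Reset law.}
For $k\ge4$, follower $i$ first removes its own maneuvers from its measurements. It computes the solution $\mu_{i,k}$ on $[t^i_{k-4},t^i_k]$ of
\[
\ddot\mu_{i,k}=HF^2\eta_i,\qquad \mu_{i,k}(t_k^i)=H\eta_i(t^i_k-),\qquad \dot\mu_{i,k}(t_k^i)=HF\eta_i(t^i_k-),
\]
and forms $Y_{i,k}(\sigma^i_l)=y_i[l]+\mu_{i,k}(\sigma^i_l)$. It then applies
\begin{equation}\label{e:reset}
\Delta_i^{(2)}[k]=\Obs^{(2)}(Y_{i,k},t^i_{k-2}),\qquad
\Delta_i^{(1)}[k]=\Obs^{(1)}(Y_{i,k},t^i_{k-3})+3h\,\Delta_i^{(2)}[k].
\end{equation}
Only samples taken in $[t^i_k-7h/2,\,t^i_k-h/2]$ are used. The protocol is thus causal with finite memory, and the closed-loop solution is obtained on $[0,\infty)$ vehicle after vehicle.

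\begin{lemma}\label{l:gen}
Under Assumption \ref{a:model} and \eqref{e:tuning}, equations \eqref{e:KH} define $K$ and $H$ uniquely, the pair $(\bar C,\bar A)$ is observable, and
\begin{equation}\label{e:HG}
HG=(-1,\ 0),\qquad HFG=(0,\ -1),\qquad \Lambda u_i=HF^2\eta_i .
\end{equation}
\end{lemma}
\begin{proof}
The nonzero entries of the $r$-th column of $(sI-F)^{-1}G$ are $(s+r\lambda)^{-j}$, $j=1,\dots,q$. They form a basis of the strictly proper fractions with denominator $(s+r\lambda)^q$, and $U_r$ is such a fraction. Near $s=0$, one has $s^2X_1=s+O(s^2)$ and, by the choice of $\kappa$, $s^2X_2=1+O(s^2)$. Hence $X_r-s^{-r}$ has no pole at $0$ and is such a fraction too. This defines $K$ and $H$.

By \eqref{e:tuning}, the pole of $X_r$ at $-r\lambda$ has order exactly $q$, so each block of $(H,F)$ is observable. The three blocks of $(\bar C,\bar A)$ are observable and have distinct eigenvalues, hence $(\bar C,\bar A)$ is observable.

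Since $X_r=O(s^{-3})$ at infinity, expanding \eqref{e:KH} in powers of $1/s$ gives $HG$ and $HFG$. Consequently
\[
HF^2(sI-F)^{-1}G=s^2H(sI-F)^{-1}G-sHG-HFG=s^2(X_1,\ X_2)=\Lambda(s)K(sI-F)^{-1}G.
\]
The last identity in \eqref{e:HG} follows, because $\eta_i(t)=\sum_{t_k^i\le t}e^{F(t-t^i_k)}G\Delta_i[k]$.
\end{proof}

By \eqref{e:tuning}, $h/8>n\tau_M$. Every open subinterval of $[0,\infty)$ of length $h/8$ therefore contains at least $n$ sampling instants, and all the fits are unique by Lemma \ref{l:samples}. From now on and until the end of Section \ref{s:stab}, constants depend only on $\alpha,\beta,\lambda,h,\tau_m,\tau_M$.

The next lemma identifies what the observer estimates.

\begin{lemma}\label{l:obs}
Let $\mathcal T=\phi+h\mathbb Z$, with $\phi$ arbitrary. Let $\xi=(z,\eta)$ satisfy $\dot\xi=\bar A\xi$ on $[\bar t-h,\bar t+2h]\setminus\mathcal T$ and jump by $\bar G\Delta(t^*)$ at each $t^*\in\mathcal T$, with arbitrary $\Delta(t^*)\in\R^2$. Let $Z$ be the piecewise affine interpolant of $z$ at the points of $\mathcal T$. If $|Y(\sigma)-\bar C\xi(\sigma)|\le\varepsilon$ at all the sampling instants used, then
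\[
\Obs(Y,\bar t)=Z(\bar t)+O(\varepsilon).
\]
The same holds for $\Obs_{\rm lin}$ if $\bar t\in\mathcal T$.
\end{lemma}
\begin{proof}
By \eqref{e:HG}, $\bar C\bar G=0$, so $\bar C\xi$ is continuous. Fix $j$. The interval $\mathcal I_j$ contains at most one point of $\mathcal T$, so one of its halves has no such point in its interior. On this half, $\bar C\xi$ is the output of a solution without jump, and there are at most $1+h/(4\tau_m)$ samples. Its residual is thus $O(\varepsilon)$, and so is the residual of $\hat\xi_j$.

The half on which $\hat\xi_j$ was computed contains an open interval of length $h/8$ which does not meet $\mathcal T$. Let $\tilde t_j$ be a point of this open interval and $\xi_j=e^{\bar A(\bar t-\tilde t_j)}\xi(\tilde t_j)$. At $n$ samples of this interval, one has $\bar Ce^{\bar A(\sigma-\bar t)}(\hat\xi_j-\xi_j)=O(\varepsilon)$. Lemma \ref{l:samples} gives
\begin{equation}\label{e:snap}
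\hat\xi_j=\xi_j+O(\varepsilon),\qquad j=0,\dots,3.
\end{equation}

Since $0<\tilde t_j-\tilde t_{j-1}<h$, the interval $(\tilde t_{j-1},\tilde t_j]$ contains at most one point $t^*$ of $\mathcal T$. If there is none, then $\xi_j=\xi_{j-1}$, and $\Psi(0)=0$. Otherwise $\xi_j-\xi_{j-1}=e^{\bar A\theta}\bar G\Delta(t^*)$, with $\theta=\bar t-t^*\in[-2h,2h]$. For this vector, $a_r=e^{-r\lambda\theta}\Delta^{(r)}(t^*)$ and $b_r=\theta a_r$. Therefore $\Psi(\xi_j-\xi_{j-1})=\Gamma(\bar t-t^*)\Delta(t^*)$, and
\begin{equation}\label{e:sum}
\Pi\xi_0+\sum_{j=1}^3\Psi(\xi_j-\xi_{j-1})=e^{A(\bar t-\tilde t_0)}z(\tilde t_0)+\sum_{t^*\in\mathcal T\cap(\tilde t_0,\tilde t_3]}\Gamma(\bar t-t^*)\Delta(t^*).
\end{equation}
One has $\tilde t_0<\bar t$ and $\tilde t_3>\bar t+h$. On the right, the first term and the terms with $t^*\le\bar t$ add up to $z(\bar t)$. The only other term which may be nonzero comes from the point $t^+\in\mathcal T\cap(\bar t,\bar t+h]$. The right-hand side is thus
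\[
z(\bar t)+\frac{\bar t-(t^+-h)}{h}\,\Delta(t^+),
\]
which equals $Z(\bar t)$, because $z$ is affine on $[t^+-h,t^+)$ and jumps by $\Delta(t^+)$ at $t^+$. The map $\Psi$ is globally Lipschitz by Lemma \ref{l:lip}, so \eqref{e:snap} and \eqref{e:sum} prove the claim for $\Obs$.

If $\bar t\in\mathcal T$, there is no jump in $(\bar t,\bar t+h/4]$. The argument leading to \eqref{e:snap} gives $\hat\xi=\xi(\bar t)+O(\varepsilon)$, and $Z(\bar t)=z(\bar t)$.
\end{proof}

\begin{remark}
The error in Lemma \ref{l:obs} does not depend on the size of the jumps. This is essential, since an error proportional to the maneuver of the predecessor could be compounded from one vehicle to the next. The two different lags in \eqref{e:reset} matter as well: a position which is three periods old is extrapolated with a velocity which is two periods old. Changes of speed and corrections of position then travel along the platoon at different speeds, and do not pile up.
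\end{remark}

\subsection{String stability result}\label{s:stab}
\begin{theorem}\label{t:main}
Let the platoon \eqref{e:model} satisfy Assumptions \ref{a:model} and \ref{a:sampling}, and apply the protocol \eqref{e:control}--\eqref{e:reset} with the tuning \eqref{e:tuning}. There exists $\chi$, depending only on $\alpha,\beta,\lambda,h,\tau_m,\tau_M$, such that
\begin{equation}\label{e:main}
\|e_i\|_p+\|v_i-v^*\|_p+\|u_i\|_p\le\chi\Big(\|v_0-v^*\|_p+\|(\zeta_1,\dots,\zeta_i)\|_p+\sum_{j=1}^i\big(\|d_j\|_p+\|w_j\|_p\big)\Big)
\end{equation}
for all $p\in[1,\infty]$, $v^*\in\R$ and $1\le i\le N$, whatever the sampling instants and the phases. In particular, the platoon is $L_p$ string stable for every $p$.

If all the phases are equal, the same holds for the linear protocol obtained by using $\Obs_{\rm lin}$ in \eqref{e:reset}.
\end{theorem}

\begin{remark}
Take $p=\infty$ and no disturbance or noise. If the speed of the leader and the initial errors stay in given ranges, then one desired spacing and one actuator size suffice for platoons of every length. If the right-hand side of \eqref{e:main} is finite for some $p<\infty$, then $e_i$ and $v_i-v^*$ belong to $L_p$ together with their derivatives, so they tend to zero.
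\end{remark}

\begin{remark}
The theorem bounds the gain from the head to any vehicle. It does not state that $\|e_i\|_p\le\|e_{i-1}\|_p$, and no attempt has been made to obtain a small $\chi$. An error on the model or on the rate of a clock acts as a perturbation proportional to the signals, and no bound uniform in $N$ is claimed in that case.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
There are three steps. \emph{Step 1} introduces virtual states and derives the recursion that they satisfy. \emph{Step 2} exhibits two quantities which this recursion transports without amplification. \emph{Step 3} returns to the physical variables. The observer is used only through Lemma \ref{l:obs}, so both versions of the protocol are treated at once.

Subtracting $v^*t$ from all the positions changes neither the gaps nor the inputs, so one can assume $v^*=0$. Let $\rho_i$ be the quantity in parentheses in \eqref{e:main}. It is nondecreasing in $i$ and may be assumed finite.

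\medskip\noindent\emph{Step 1.}
For $i\ge1$, define the virtual state and its perturbation by
\[
z_i=(x_i-H\eta_i,\ v_i-HF\eta_i)^T,\qquad g_i=(0,\ d_i)^T.
\]
For the leader, set $z_0=(x_0,0)^T$, $g_0=(v_0,0)^T$, $\eta_0=0$, $\Delta_0=0$, $\zeta_0=0$ and $\phi_0=\phi_1$. By \eqref{e:HG}, for all $i\ge0$,
\begin{equation}\label{e:virtual}
\dot z_i=Az_i+g_i\quad(t\ne t^i_k),\qquad z_i(t_k^i)=z_i(t_k^i-)+\Delta_i[k],\qquad x_i=z_i^{(1)}+H\eta_i.
\end{equation}
Write $z_i[k]=z_i(t^i_k)=(P_i[k],V_i[k])^T$ and $\eta_i[k]=\eta_i(t^i_k)$.

Fix $i\ge1$. Write $\phi_i-\phi_{i-1}=(m_i+\vartheta_i)h$, with $m_i\in\{-1,0\}$ and $\vartheta_i\in[0,1)$, and define
\[
(M_if)[k]=(1-\vartheta_i)f[k+m_i]+\vartheta_if[k+m_i+1].
\]
For $k\ge1$, $(M_iz_{i-1})[k]$ is the value at $t^i_k$ of the piecewise affine interpolant of $z_{i-1}$ at its own reset instants. The operator $M_i$ is a fixed convex combination of shifts. It therefore commutes with shifts and does not increase any $\ell_p$ norm.

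For $k\ge4$, let $I_k=[t^i_{k-4},t^i_k]$ and
\[
\varepsilon_i[k]=\int_{I_k}\big(|g_{i-1}|+|g_i|\big)+\sum_{\sigma^i_l\in I_k}|w_i[l]|,\qquad D_i=\|g_{i-1}\|_p+\|g_i\|_p+\|w_i\|_p .
\]
Lemma \ref{l:norms}(i) gives $\|\varepsilon_i\|_p\le cD_i$, and $\sum_{j\le i}D_j\le2\rho_i$. On $I_k$, consider $\xi=(z,\eta_{i-1})$, where
\[
z(t)=z_{i-1}(t)-\int_{t^i_{k-4}}^te^{A(t-t')}g_{i-1}(t')\,dt'-e^{A(t-t^i_k)}z_i(t^i_k-).
\]
By \eqref{e:control} and \eqref{e:virtual}, $\xi$ is a trajectory as in Lemma \ref{l:obs}, with $\phi=\phi_{i-1}$.

The function $x_i-\mu_{i,k}$ has second derivative $d_i$, and its value and derivative at $t^i_k$ are the components of $z_i(t^i_k-)$. On $I_k$, it is thus equal to the first component of $e^{A(t-t_k^i)}z_i(t^i_k-)$, up to $O(\varepsilon_i[k])$. Since $Y_{i,k}=x_{i-1}-(x_i-\mu_{i,k})+w_i$, it follows that $Y_{i,k}=\bar C\xi+O(\varepsilon_i[k])$ at every sample in $I_k$. The last term of $z$ is affine in $t$, so interpolation leaves it unchanged. Lemma \ref{l:obs} then yields
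\begin{equation}\label{e:est}
\Obs(Y_{i,k},t^i_{k-l})=(M_iz_{i-1})[k-l]-e^{-Alh}z_i(t^i_k-)+O(\varepsilon_i[k]),\qquad l=2,3.
\end{equation}
Write $z_i(t_k^i-)=(P^-,V^-)^T$. By \eqref{e:reset} and \eqref{e:est}, up to $O(\varepsilon_i[k])$,
\[
\Delta_i^{(2)}[k]=(M_iV_{i-1})[k-2]-V^-,\qquad
\Delta_i^{(1)}[k]=(M_iP_{i-1})[k-3]-P^-+3h\big(V^-+\Delta^{(2)}_i[k]\big).
\]
Adding these jumps to $(P^-,V^-)$ gives, for $k\ge4$,
\begin{align}
V_i[k]&=(M_iV_{i-1})[k-2]+O(\varepsilon_i[k]),\label{e:V}\\
P_i[k]&=(M_iP_{i-1})[k-3]+3hV_i[k]+O(\varepsilon_i[k]).\label{e:P}
\end{align}

\medskip\noindent\emph{Step 2.}
For $i\ge0$ and $k\ge1$, define
\[
W_i[k]=\frac{P_i[k]-P_i[k-1]}h,\qquad Q_i[k]=W_i[k]-3V_i[k].
\]

\noindent\emph{Step 2.1 Transport of $Q_i$.}
Let $k\ge5$. Subtracting \eqref{e:P} at $k-1$ from \eqref{e:P} at $k$ gives
\[
Q_i[k]=(M_iW_{i-1})[k-3]-3V_i[k-1]+O(\varepsilon_i[k]+\varepsilon_i[k-1]).
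\]
By \eqref{e:V}, $V_i[k-1]=(M_iV_{i-1})[k-3]+O(\varepsilon_i[k-1])$. Hence
\begin{equation}\label{e:Q}
Q_i[k]=(M_iQ_{i-1})[k-3]+O(\varepsilon_i[k]+\varepsilon_i[k-1]),\qquad k\ge5.
\end{equation}

\noindent\emph{Step 2.2 First terms.}
For $j\in\{i-1,i\}$ and $t<t^j_4$, no reset has acted yet. Since $t_4^j<5h$, one has $z_j(t)=e^{At}z_j(0)+O(D_i)$. For $k=4$, equation \eqref{e:est} involves only such values, so its right-hand side is
\[
e^{At^i_{4-l}}\big(z_{i-1}(0)-z_i(0)\big)+O(D_i).
\]
Moreover $|z_{i-1}(0)-z_i(0)|\le\zeta_{i-1}+\zeta_i$. Thus $\Delta_i[4]=O(\zeta_{i-1}+\zeta_i+D_i)$. By \eqref{e:virtual}, the same bound holds for $V_i[0],\dots,V_i[4]$ and $Q_i[1],\dots,Q_i[4]$.

\smallskip\noindent\emph{Step 2.3 Summation along the platoon.}
Let $f_i$ stand either for $\|V_i\|_p$ or for $\|Q_i\|_p$. Using Step 2.2 for the terms $k\le4$, and \eqref{e:V} or \eqref{e:Q} for the terms $k\ge5$, one obtains
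\[
f_i\le\big\|\big(f_{i-1},\,c(\zeta_{i-1}+\zeta_i)\big)\big\|_p+cD_i .
\]
The coefficient of $f_{i-1}$ is exactly one because $M_i$ does not increase norms. Furthermore $V_0=0$, and $Q_0[k]$ is the mean of $v_0$ over $[t^0_{k-1},t^0_k]$, so that $f_0\le c\|v_0\|_p$. Lemma \ref{l:norms}(ii) and $W_i=Q_i+3V_i$ give
\begin{equation}\label{e:VW}
\|V_i\|_p+\|W_i\|_p\le c\rho_i,
\end{equation}
with $c$ independent of $i$.

\medskip\noindent\emph{Step 3.}
Integrating \eqref{e:virtual} over one period gives, for $k\ge4$,
\[
\Delta_i[k]=\big(h(W_i[k]-V_i[k-1]),\ V_i[k]-V_i[k-1]\big)^T+O(\varepsilon_i[k]).
\]
Hence $\|\Delta_i\|_p\le c\rho_i$ by \eqref{e:VW}. One has $\eta_i[k]=\sum_{l\le k}e^{F(k-l)h}G\Delta_i[l]$ with $F$ Hurwitz. By Young's inequality, this sequence has $\ell_p$ norm at most $c\rho_i$. On $[t^i_k,t^i_{k+1})$,
\[
|u_i(t)|\le c|\eta_i[k]|,\qquad |v_i(t)|\le|V_i[k]|+c|\eta_i[k]|+\int_{t^i_k}^{t^i_{k+1}}|d_i|,
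\]
while $u_i=0$ and $|v_i|\le\zeta_i+cD_i$ on $[0,t_0^i)$. Therefore
\begin{equation}\label{e:uv}
\|u_i\|_p+\|v_i\|_p\le c\rho_i.
\end{equation}

It remains to bound the gap. Let $k\ge4$ and $t\in[t^i_k,t^i_{k+1})$. One has $P_j[l]=x_j(t^j_l)-H\eta_j[l]$, and the two instants involved in $(M_iP_{i-1})[k-3]$ belong to $I_k$. Comparing $x_i(t)$ with $P_i[k]$ and $x_{i-1}(t)$ with $(M_iP_{i-1})[k-3]$, and using \eqref{e:P}, one gets
\[
|e_i(t)|\le3h|V_i[k]|+c\,\varepsilon_i[k]+|H\eta_i[k]|+\big(M_i|H\eta_{i-1}|\big)[k-3]+\int_{t^i_{k-4}}^{t^i_{k+1}}\big(|v_{i-1}|+|v_i|\big).
\]
The right-hand side has $\ell_p$ norm at most $c\rho_i$. This follows from Lemma \ref{l:norms}(i) and the preceding bounds for vehicles $i$ and $i-1$, where for $i=1$ one uses $\eta_0=0$ and $\|v_0\|_p\le\rho_1$. Finally, for $t<t^i_4$,
\[
|e_i(t)|\le\zeta_i+\int_0^{5h}\big(|v_{i-1}|+|v_i|\big)\le c\rho_i.
\]
Thus $\|e_i\|_p\le c\rho_i$, which together with \eqref{e:uv} is \eqref{e:main}.
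\end{proof}

For $\nu\in[1,\infty]$, let $\|d\|_{p,\nu}$ be the $\ell_\nu$ norm of $(\|d_1\|_p,\dots,\|d_N\|_p)$. The platoon is said to start in formation if $e_i(0)=\dot e_i(0)=0$ for all $i$.

\begin{corollary}\label{c:gain}
In the setting of Theorem \ref{t:main}, suppose that the platoon starts in formation, that there is no noise and that $v_0$ is locally absolutely continuous. Then, for all $p,\nu\in[1,\infty]$,
\[
\max_{1\le i\le N}\big(\|e_i\|_p+\|v_i-v_0\|_p+\|u_i\|_p\big)\le\chi\big(N\|\dot v_0\|_p+N^{1-1/\nu}\|d\|_{p,\nu}\big).
\]
\end{corollary}
\begin{proof}
Subtract $x_0(t)$ from all the positions. The gaps and the inputs are unchanged, the leader is now at rest, and $d_j$ becomes $d_j-\dot v_0$. Apply \eqref{e:main} with $v^*=0$, and then H\"older's inequality.
\end{proof}

\subsection{Optimality results}
The exponents of Corollary \ref{c:gain} cannot be improved, even within a much larger class of controllers. Fix $\tau>0$ and an integer $R\ge0$. A family of deterministic controllers is called \emph{$(\tau,R)$-local} if it works as follows. Each follower $i$ has a memory with a fixed initial value. At the instants $l\tau$, it updates this memory from the values of $e_j$, $\dot e_j$ and the former memories of the followers $j$ with $|j-i|\le R$. Its input until the next such instant is a function of time and of the new memory. All these maps are arbitrary, and may depend on $i$ and $N$. With $\sigma^i_l=l\tau$, the proposed protocol is $(\tau,0)$-local.

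\begin{theorem}\label{t:lower}
There exists $c>0$, depending only on $\tau$ and $R$, such that the following holds for all $N\ge2R+2$, all $p,\nu\in[1,\infty]$ and all $(\tau,R)$-local controllers.
\begin{enumerate}[(i)]
\item For some run starting in formation, with $d=0$ and $0<\|\dot v_0\|_p<\infty$, one has $\max_i\|e_i\|_p\ge cN\|\dot v_0\|_p$.
\item For some run starting in formation, with $\dot v_0=0$ and $0<\|d\|_{p,\nu}<\infty$, one has $\max_i\|e_i\|_p\ge cN^{1-1/\nu}\|d\|_{p,\nu}$.
\item For some run with $\dot v_0=0$, $d=0$, and $e_i(0)=0$, $|\dot e_i(0)|\le1$ for all $i$, one has $\max_i\|e_i\|_\infty\ge cN$.
\end{enumerate}
\end{theorem}

\begin{remark}
The argument by finite propagation speed and the exponent in (ii) are due to Farnam and Sarlette \cite{Farnam}. Their theorem assumes identical controllers and lets the leader react to its followers. The variant above allows different controllers and uses a leader which does not react. What is new is the matching upper bound of Corollary \ref{c:gain}. For $\nu=1$, where the obstruction of \cite{Farnam} vanishes, the corollary shows that the gain from the disturbances on the followers can indeed be bounded.
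\end{remark}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Consider two runs in which the vehicles of index greater than $j_0$ have the same initial states and disturbances, with $0\le j_0<N/2$. An update of vehicle $i$ involves only vehicles of index at least $i-R-1$. By induction on $l$, the vehicles of index greater than $j_0+l(R+1)$ have the same trajectories on $[0,l\tau]$ and the same memories before $l\tau$. In particular, $x_N$ is the same in both runs on $[0,T]$, where
\[
T=\tau\Big\lfloor\frac N{2R+2}\Big\rfloor\ge\frac{\tau N}{4R+4}.
\]
Labelling the two runs by $\pm$, one has
\begin{equation}\label{e:telescope}
\sum_{i=1}^N(e_i^+-e_i^-)=x_0^+-x_0^-\quad\text{on }[0,T].
\end{equation}

For (i), start all the vehicles at rest at the origin and take $\dot v_0=\pm1$ on $[0,T]$ and $\dot v_0=0$ afterwards. The right-hand side of \eqref{e:telescope} is $t^2$, whose $L_p$ norm on $[0,T]$ is at least $T^{2+1/p}/3$. In one of the runs, $\max_i\|e_i\|_p\ge\frac{T^2}{6N}\|\dot v_0\|_p$.

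For (ii), subtract $x_0(t)$ from all the positions in that run. The same gaps are obtained with a leader at rest and $d_j=-\dot v_0$ for all $j$, and then $\|d\|_{p,\nu}=N^{1/\nu}\|\dot v_0\|_p$.

For (iii), let $N'=\lfloor N/2\rfloor$, $x_j(0)=0$ and $v_j(0)=\pm\max(N'-j,0)$ for $j=0,\dots,N$, the leader keeping its speed. Equation \eqref{e:telescope} holds with $j_0=N'-1$, and its right-hand side is $2N't$. In one of the runs, $\max_i|e_i(T)|\ge N'T/N\ge T/3$.
\end{proof}

The last result explains why the observer \eqref{e:observer} is nonlinear. Suppose that all the followers run the same linear $h$-periodic sampled-data controller, shifted by their phases, with sampling set $\mathcal S=\mathcal S_0+h\mathbb Z$, where $\mathcal S_0\subset[0,h)$ is finite. When the loop of one vehicle is exponentially stable, its response has the form
\begin{equation}\label{e:kernel}
x_i(t)=\sum_{\sigma\in\mathcal S}\gamma(t-\phi_i,\sigma)\,x_{i-1}(\sigma+\phi_i),
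\end{equation}
where the real measurable kernel $\gamma$ satisfies, for some $c,\delta>0$,
\begin{equation}\label{e:kernel2}
\gamma(t+h,\sigma+h)=\gamma(t,\sigma),\qquad \gamma(t,\sigma)=0\ \text{ for }t\le\sigma,\qquad |\gamma(t,\sigma)|\le ce^{-\delta(t-\sigma)}.
\end{equation}
Constant spacing means that \eqref{e:kernel} gives $x_i=x_{i-1}$ whenever $x_{i-1}$ is affine on $\R$.

\begin{theorem}\label{t:linear}
Assume \eqref{e:kernel}, \eqref{e:kernel2} and constant spacing. There exist $\omega>0$, $\varrho>1$ and $c>0$ with the following property. If the platoon is at rest at the origin for $t\le0$ and $v_0(t)=\sin\omega t$ for $t\ge0$, then for every $N$ there are phases such that $\|e_N\|_\infty\ge c\varrho^N$.
\end{theorem}
\begin{proof}
The proof reduces the statement to the LTI obstruction of \cite{Seiler} by averaging. Draw the phases independently and uniformly in $[0,h)$, and let $\bar x_i(t)$ be the expectation of $x_i(t)$. For each $i$, $x_i$ is bounded uniformly in the phases, and $x_{i-1}$ is independent of $\phi_i$. Taking expectations in \eqref{e:kernel} and using the periodicity of $\gamma$ gives
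\[
\bar x_i(t)=\int_0^\infty\bar\gamma(\theta)\,\bar x_{i-1}(t-\theta)\,d\theta,\qquad \bar\gamma(\theta)=\frac1h\sum_{\sigma\in\mathcal S_0}\gamma(\sigma+\theta,\sigma).
\]
The Laplace transform $\Theta$ of $\bar\gamma$ is holomorphic for $\operatorname{Re}s>-\delta$ and tends to zero at infinity in the closed right half-plane. The same averaging, applied to affine functions, gives $\Theta(0)=1$ and $\Theta'(0)=0$.

Since $\Theta$ is not constant, $\Theta(s)=1+bs^k+O(s^{k+1})$ near zero, with $b\ne0$ and $k\ge2$. As $\arg s$ runs over $(-\pi/2,\pi/2)$, $k\arg s$ covers an open interval of length at least $2\pi$. Hence $\operatorname{Re}(bs^k)>0$ on some ray of the open right half-plane, and $|\Theta|>1$ at some point of this ray. By the maximum principle and conjugate symmetry, $\varrho=|\Theta(\mathrm i\omega)|>1$ for some $\omega>0$.

With $x_0(t)=(1-\cos\omega t)/\omega$ for $t\ge0$, the expectation of $e_N(t)$ approaches a sinusoid of amplitude
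\[
\varrho^{N-1}|1-\Theta(\mathrm i\omega)|/\omega\ \ge\ \varrho^{N-1}(\varrho-1)/\omega .
\]
For some $t$ and some phases, $|e_N(t)|$ is therefore at least half of this lower bound.
\end{proof}

\section{Example}\label{s:example}
Consider double integrators, that is $\alpha=\beta=1$ and $q=2$. Condition \eqref{e:tuning} reduces to $h>48\tau_M$, any $\lambda>0$ is admissible, and \eqref{e:KH} gives
\[
K=\big(\lambda^2,\ -\lambda^3,\ 4\lambda,\ -4\lambda^2\big),\qquad H=-\big(1,\ \lambda,\ 0,\ 1\big).
\]
A time $\theta\ge0$ after a reset $\Delta$, the displacement caused by this reset is
\[
\Delta^{(1)}\big(1-(1+\lambda\theta)e^{-\lambda\theta}\big)+\Delta^{(2)}\,\theta\big(1-e^{-2\lambda\theta}\big).
\]
The follower recognizes the two kinds of maneuver by their decay rates.

Let all the phases be zero, let the platoon start at rest at the origin, and assume no disturbance or noise. The leader accelerates to the speed $\bar v$ according to $x_0(4h+\theta)=\bar v\theta(1-e^{-2\lambda\theta})$, $\theta\ge0$. This is the motion produced by the single reset $\Delta_0[4]=(0,\bar v)^T$, so the leader can be given a virtual state in the same way as the followers. Lemma \ref{l:obs} then applies with $\varepsilon=0$, and \eqref{e:V}--\eqref{e:P} hold without error terms, $M_i$ being the identity.

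With $l=k-4$, an induction on $i$ shows that $V_i[k]$ jumps from $0$ to $\bar v$ at $l=2i$, and that
\[
P_i[k]=h\bar v\Big(\max(l-3i,0)+3\min\big(i,\max(l-2i+1,0)\big)\Big).
\]
For every $i\ge3$, the virtual gap error takes the following values.
\[
\begin{array}{c|ccccccc}
l&\le2i-3&2i-2&2i-1,\dots,3i-4&3i-3&3i-2&3i-1&\ge3i\\\hline
(P_{i-1}[k]-P_i[k])/(h\bar v)&0&3&6&3&1&-1&0
\end{array}
\]
The actual gap error differs from it by $H(\eta_{i-1}-\eta_i)$. This term is bounded independently of $i$, since $|\Delta_i^{(1)}|\le3h|\bar v|$ and $|\Delta_i^{(2)}|\le|\bar v|$.

A first wave, which advances by one vehicle every two periods, opens the virtual gaps by $6h\bar v$. A second wave, which advances by one vehicle every three periods, closes them. A vehicle far from the leader recovers its delay by catching up for a longer time, and its speed does not grow with its index.

For comparison, the continuous law $u_i=e_i+2\dot e_i$ gives the transfer function $(1+2s)/(1+s)^2$ from $v_{i-1}$ to $v_i$, whose squared modulus is $4/3$ at $\omega=1/\sqrt2$. A speed oscillation at this frequency is multiplied by more than $10^6$ after one hundred vehicles.

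\section{Conclusion}\label{s:conclusion}
Identical vehicles which only sample the gap to their predecessor can keep a constant spacing in a string stable way. The protocol which achieves this uses an observer of the predecessor and of its controller, together with a reset law which propagates speed changes and position corrections as two distinct waves. Its gain from acceleration disturbances has the smallest order in $N$ available to local sampled-data controllers, with or without communication. A linear version suffices when the clocks are aligned, whereas identical linear periodic controllers with arbitrary phases remain exponentially string unstable. Reducing the constant $\chi$, and treating uncertain models, drifting clocks and input saturation, are left open.

\begin{thebibliography}{99}
\bibitem{Anderson} B.~D.~O. Anderson and J.~B. Moore. Time-varying feedback laws for decentralized control. \emph{IEEE Trans. Automat. Control}, 26(5), 1981.
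\bibitem{Besselink} B.~Besselink and K.~H. Johansson. String stability and a delay-based spacing policy for vehicle platoons subject to disturbances. \emph{IEEE Trans. Automat. Control}, 62(9), 2017.
\bibitem{Chu} K.-C. Chu. Decentralized control of high-speed vehicular strings. \emph{Transportation Science}, 8, 1974.
\bibitem{FarnamUni} A.~Farnam and A.~Sarlette. About string stability of a vehicle chain with unidirectional controller. arXiv:1810.12616, 2018.
\bibitem{Farnam} A.~Farnam and A.~Sarlette. Towards a comprehensive impossibility result for string stability. \emph{IEEE Trans. Automat. Control}, 65(4), 2020. arXiv:1804.04858.
\bibitem{Hansson1} J.~Hansson and E.~Tegling. A closed-loop design for scalable high-order consensus. arXiv:2304.12064, 2023.
\bibitem{Hansson2} J.~Hansson and E.~Tegling. Closed-loop design for scalable performance of vehicular formations. arXiv preprint, 2024.
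\bibitem{Hao} H.~Hao and P.~Barooah. Stability and robustness of large platoons of vehicles with double-integrator models and nearest neighbor interaction. \emph{Int. J. Robust Nonlinear Control}, 23(18), 2013.
\bibitem{Harten} A.~Harten. ENO schemes with subcell resolution. \emph{J. Comput. Phys.}, 83(1), 1989.
\bibitem{Ioannou} P.~A. Ioannou and C.~C. Chien. Autonomous intelligent cruise control. \emph{IEEE Trans. Veh. Technol.}, 42(4), 1993.
\bibitem{Khatir} M.~E. Khatir and E.~J. Davison. Decentralized control of a large platoon of vehicles using non-identical controllers. In \emph{Proc. American Control Conference}, 2004.
\bibitem{Liu} A.~Liu, T.~Li, Y.~Gu and H.~Dai. Cooperative extended state observer based control of vehicle platoons with arbitrarily small time headway. arXiv:2004.09778, 2020.
\bibitem{Menard} T.~M\'enard, S.~A. Ajwad, E.~Moulay, P.~Coirault and M.~Defoort. Leader-following consensus for multi-agent systems with nonlinear dynamics subject to additive bounded disturbances and asynchronously sampled outputs (long version). arXiv:2007.00921, 2020.
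\bibitem{Middleton} R.~H. Middleton and J.~H. Braslavsky. String instability in classes of linear time invariant formation control with limited communication range. \emph{IEEE Trans. Automat. Control}, 55(7), 2010.
\bibitem{Mudhangulla} S.~B. Mudhangulla and O.~M. Anubi. Generalized string-stability criteria for consensus protocols. arXiv:2604.21329, 2026.
\bibitem{Peppard} L.~E. Peppard. String stability of relative-motion PID vehicle control systems. \emph{IEEE Trans. Automat. Control}, 19(5), 1974.
\bibitem{Ploeg} J.~Ploeg, N.~van de Wouw and H.~Nijmeijer. $\mathcal L_p$ string stability of cascaded systems: application to vehicle platooning. \emph{IEEE Trans. Control Syst. Technol.}, 22(2), 2014.
\bibitem{Qiu} M.~Qiu, D.~Liu, H.~Wang, W.~Yu and S.~Baldi. A cooperative implementation of mesh stability in vehicular platoons. arXiv:2607.28953, 2026.
\bibitem{Scardovi} L.~Scardovi and R.~Sepulchre. Synchronization in networks of identical linear systems. \emph{Automatica}, 45(11), 2009.
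\bibitem{Seiler} P.~Seiler, A.~Pant and K.~Hedrick. Disturbance propagation in vehicle strings. \emph{IEEE Trans. Automat. Control}, 49(10), 2004.
\bibitem{Studli} S.~St\"udli, M.~M. Seron and R.~H. Middleton. From vehicular platoons to general networked systems: string stability and related concepts. \emph{Annual Reviews in Control}, 44, 2017.
\bibitem{Swaroop} D.~Swaroop and J.~K. Hedrick. String stability of interconnected systems. \emph{IEEE Trans. Automat. Control}, 41(3), 1996.
\bibitem{Theodosis} D.~Theodosis, A.~Samii and N.~Bekiaris-Liberis. A nonlinear CTH-based adaptive cruise controller with safety and string stability guarantees. arXiv:2607.24228, 2026.
\bibitem{Trakas} P.~S. Trakas, C.~P. Bechlioulis and T.~Berger. Safe platooning under input constraints with link-wise velocity string stability. arXiv:2610.39964, 2026.
\bibitem{Verginis} C.~K. Verginis, C.~P. Bechlioulis, D.~V. Dimarogonas and K.~J. Kyriakopoulos. Robust distributed control protocols for large vehicular platoons with prescribed transient and steady-state performance. \emph{IEEE Trans. Control Syst. Technol.}, 26(1), 2018.
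\bibitem{Yamamoto} K.~Yamamoto and M.~C. Smith. Bounded disturbance amplification for mass chains with passive interconnection. \emph{IEEE Trans. Automat. Control}, 61(6), 2016.
\end{thebibliography}
\end{document}
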